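\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}

\title[Recovery in Quasi Shift-Invariant Spaces]{On the Recovery of Functions in Quasi Shift-invariant Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Hamm and Ledford that functions in a quasi shift-invariant space $V(\psi,\X)$ are recovered, in $L_2$ and uniformly, from their interpolants in a suitable family of spaces $V(\phi_\alpha,\Y)$. Interpolation is shown to be a near-best approximation in an amalgam norm, and the hypotheses of the theorem supply a good approximant directly. The method also gives a necessary and sufficient condition for recovery.
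\end{abstract}

\maketitle

\section{Introduction}

A basic task of sampling theory is to rebuild a function from its values on a discrete set. For the Paley--Wiener space $PW_\pi$ and the integers, the cardinal sine series does this exactly. Other generators and irregular points lead to the \emph{quasi shift-invariant spaces}
\[
V(\psi,\X):=\overline{\operatorname{span}}^{L_2}\{\psi(\cdot-x_j):j\in\Z\},\qquad \X=(x_j)\subset\R,
\]
and to the following question.

\begin{problem}\label{prob}
When does each $f\in V(\psi,\X)$ have a unique interpolant at the points $\Y$ from the space $V(\phi_\alpha,\Y)$, and when do these interpolants tend to $f$ as $\alpha\to\infty$?
\end{problem}

For bandlimited $f$, results of this type go back to Schoenberg's work on cardinal splines \cite{Schoenberg}. Lyubarskii and Madych \cite{LM} treated splines at complete interpolating sequences. Their method was adapted to Gaussians by Schlumprecht and Sivakumar \cite{SS}, to general families of generators by Ledford \cite{L}, and to several variables by Hamm \cite{H}, among others. Hamm and Ledford \cite{HL} then removed the assumption that $f$ is bandlimited. Their main result \cite[Theorem 4 and Corollary 4]{HL}, together with the existence of the interpolants \cite[Theorem 2]{HL}, answers Problem \ref{prob}. We reprove all of this under the same hypotheses.

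The proof in \cite{HL}, like that in \cite{L}, periodizes the interpolation conditions into an operator equation on $L_2[-\pi,\pi]$. The operators in this equation are series involving prolongation operators and their adjoints. One bounds the inverses uniformly, proves a strong operator limit, and then transfers convergence to the remaining frequencies through several further splittings of the error.

None of these steps is needed if one first changes the norm. Let $\|f\|_\W$ be the sum of the $L_2$ norms of $\widehat f$ over the intervals $[-\pi,\pi)+2\pi k$. Our proof consists of two observations.
\begin{enumerate}
\item In this norm the interpolation error is at most a constant times the distance from $f$ to $V(\phi,\Y)$. To see this, one tests an orthogonality relation against two functions.
\item Exactly one member of $V(\phi,\Y)$ has the same Fourier transform as $f$ on $[-\pi,\pi)$. Its distance from $f$ is at most the sum of the two quantities which \cite{HL} assumes tend to zero.
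\end{enumerate}
Since the norm dominates both the $L_2$ norm and the uniform norm, both kinds of convergence follow at once.

The individual tools are not new. The extension operator comes from \cite{LM}. The use of positivity to produce the interpolant and to bound its coefficients appears in \cite[Lemmas 2 and 3]{L} and \cite[Proposition 4]{HL}, and the last triangle inequality in our proof is the one in \cite[Lemma 3]{HL}. Passing from a bounded projection to a near-best approximation is the principle behind the lemmas of Lebesgue and C\'ea \cite{Cea}; see \cite{Bejancu} for a use of it in kernel interpolation. Approximants obtained on dividing by $\widehat\phi$ are familiar for shift-invariant spaces \cite{BR}. Our contribution is to bound interpolation on all of $\W$, rather than on $V(\psi,\X)$ alone, so that the bound can be applied to the difference between $f$ and such an approximant.

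Section \ref{sec:prelim} fixes notation, and Section \ref{sec:structure} describes the spaces. Section \ref{sec:interp} proves the first observation, and Section \ref{sec:recovery} proves the second and with it the main result (Theorem \ref{thm:main}). The remaining sections contain examples, a converse, and remarks, none of which is used in the main proof.

\section{Preliminaries}\label{sec:prelim}

We write $\widehat f(\xi)=(2\pi)^{-1/2}\int_\R f(x)e^{-ix\xi}dx$, extended to $L_2(\R)$ as an isometry. Let $\T:=[-\pi,\pi)$ and $\T_k:=\T+2\pi k$, and abbreviate $\|F\|_k:=\|F\|_{L_2(\T_k)}$. In particular, $\|\cdot\|_0$ is the norm of $L_2(\T)$.

\subsection{An Amalgam Norm}
For $f\in L_2(\R)$, set
\[
|f|_\W:=\sum_{k\neq0}\|\widehat f\|_k,\qquad \|f\|_\W:=\|\widehat f\|_0+|f|_\W,
\]
and let $\W$ be the space on which these are finite. If $f\in\W$, then $\|\widehat f\|_{L_1}\leq\sqrt{2\pi}\|f\|_\W$ by the Cauchy--Schwarz inequality. We therefore identify $f$ with the function in $C_0(\R)$ given by Fourier inversion, and we have
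\begin{equation}\label{eq:embed}
\|f\|_{L_2(\R)}\leq\|f\|_\W,\qquad \|f\|_{L_\infty(\R)}\leq\|f\|_\W.
\end{equation}

\subsection{Complete Interpolating Sequences}
A real sequence $\Y=(y_j)_{j\in\Z}$ is a \emph{complete interpolating sequence} (CIS) for $PW_\pi$ if $(e^{-iy_j\cdot})$ is a Riesz basis for $L_2(\T)$; see \cite{Young} for the equivalent formulation that explains the name. Thus each $v\in L_2(\T)$ has a unique expansion $v=\sum_jc_je^{-iy_j\cdot}$ with $c\in\ell_2$, and for some $C_\Y\geq1$,
\[
C_\Y^{-1}\|c\|_{\ell_2}\leq\Big\|\sum_jc_je^{-iy_j\cdot}\Big\|_0\leq C_\Y\|c\|_{\ell_2},\qquad c\in\ell_2.
\]
Translating the variable multiplies the $c_j$ by numbers of modulus one. Hence the series converges in every $L_2(\T_k)$ to an \emph{extension} $E_\Y v$ of $v$, and
\begin{equation}\label{eq:ext}
\|E_\Y v\|_k\leq K\|v\|_0,\qquad k\in\Z,\quad\text{where } K:=C_\Y^2.
\end{equation}

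For $f\in\W$ and $v\in L_2(\T)$, define
\begin{equation}\label{eq:pair}
[f,v]:=\int_\R\widehat f\;\overline{E_\Y v},\qquad\text{so that}\qquad |[f,v]|\leq K\|f\|_\W\|v\|_0,
\end{equation}
by \eqref{eq:ext} and the Cauchy--Schwarz inequality on each $\T_k$. Since $[f,e^{-iy_j\cdot}]=\sqrt{2\pi}f(y_j)$ and these exponentials span a dense subspace of $L_2(\T)$,
\begin{equation}\label{eq:orth}
f\text{ vanishes on }\Y\quad\Longleftrightarrow\quad[f,v]=0\text{ for all }v\in L_2(\T).
\end{equation}

\section{The Spaces and their Structure}\label{sec:structure}

The conditions placed on a generator $\phi$ in \cite{HL} are the following.
\begin{enumerate}
\item[(A1)] $\phi\in L_2(\R)$ is positive definite.
\item[(A2)] $\sum_{k\in\Z}\|\widehat\phi\|_{L_\infty(\T_k)}<\infty$ and $\delta_\phi:=\inf_\T|\widehat\phi|>0$.
\end{enumerate}
By Bochner's theorem they imply that $\widehat\phi\geq0$ almost everywhere. Put
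\[
C_\phi:=\delta_\phi^{-1}\sum_{k\neq0}\|\widehat\phi\|_{L_\infty(\T_k)}.
\]

\begin{lemma}[cf.\ {\cite[Proposition 2]{HL}}]\label{lem:J}
Let $\Y$ be a CIS and let $\phi$ satisfy \emph{(A1)} and \emph{(A2)}. The formula $\widehat{Ju}:=\widehat\phi\,E_\Y u$ defines a bounded injective operator $J:L_2(\T)\to\W$ with range $V(\phi,\Y)$, and
\begin{equation}\label{eq:tail}
|Ju|_\W\leq KC_\phi\,\delta_\phi\|u\|_0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, $\|\widehat{Ju}\|_k\leq K\|\widehat\phi\|_{L_\infty(\T_k)}\|u\|_0$. Summing over $k$ gives boundedness and \eqref{eq:tail}. Also $\|Ju\|_{L_2}\geq\|\widehat\phi u\|_0\geq\delta_\phi\|u\|_0$, so $J$ is injective and its range is closed in $L_2$. As $Je^{-iy_j\cdot}=\phi(\cdot-y_j)$, that range is the closed span of these translates.
\end{proof}

It follows that each member of $V(\phi,\Y)$ has a unique expansion $\sum_ja_j\phi(\cdot-y_j)$ with $a\in\ell_2$, convergent in $\W$. It also follows that for each $f\in\W$ exactly one member of $V(\phi,\Y)$ has Fourier transform equal to $\widehat f$ on $\T$, namely
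\[
S_\phi^\Y f:=J\big(\widehat f|_\T/\widehat\phi\,\big).
\]

\section{Interpolation}\label{sec:interp}

\begin{proposition}\label{prop:best}
Let $\Y$ be a CIS and let $\phi$ satisfy \emph{(A1)} and \emph{(A2)}. For each $f\in\W$ there is a unique $I_\phi^\Y f\in V(\phi,\Y)$ which agrees with $f$ on $\Y$. Moreover,
\[
\|f-I_\phi^\Y f\|_\W\leq(1+K)(1+K^2C_\phi)\|f-s\|_\W\qquad\text{for all }s\in V(\phi,\Y).
\]
\end{proposition}

\begin{proof}
The Hermitian form $[Ju,v]=\int_\R\widehat\phi\,E_\Y u\,\overline{E_\Y v}$ is bounded on $L_2(\T)$, and $[Ju,u]\geq\delta_\phi\|u\|_0^2$ because $\widehat\phi\geq0$. It is thus an equivalent inner product, and the Riesz representation theorem gives a unique $u\in L_2(\T)$ with
\begin{equation}\label{eq:galerkin}
[f-Ju,v]=0\qquad\text{for all }v\in L_2(\T).
\end{equation}
By \eqref{eq:orth}, $I_\phi^\Y f:=Ju$ is the unique interpolant. Uniqueness also shows that the error $e:=f-I_\phi^\Y f$ is unchanged when $f$ is replaced by $f-s$, so we may assume $s=0$.

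First take $v=u$ in \eqref{eq:galerkin}. Then $\delta_\phi\|u\|_0^2\leq[Ju,u]=[f,u]$, and \eqref{eq:pair} gives
\begin{equation}\label{eq:coef}
\delta_\phi\|u\|_0\leq K\|f\|_\W.
\end{equation}
Hence, by \eqref{eq:tail},
\[
|e|_\W\leq|f|_\W+|Ju|_\W\leq(1+K^2C_\phi)\|f\|_\W.
\]
Next take $v=\widehat e\,|_\T$ in \eqref{eq:galerkin}. By \eqref{eq:ext},
\[
\|\widehat e\|_0^2=-\int_{\R\setminus\T}\widehat e\;\overline{E_\Y v}\leq K|e|_\W\|\widehat e\|_0.
\]
Therefore $\|e\|_\W\leq(1+K)|e|_\W$, which completes the proof.
\end{proof}

\section{Recovery}\label{sec:recovery}

\subsection{The Criteria}
The hypotheses of \cite{HL} are expressed through three operators on $L_2(\T)$:
\[
M_\phi g:=\frac{\delta_\phi}{\widehat\phi}\,g,\qquad
A_\Y^kg:=(E_\Y g)(\cdot+2\pi k),\qquad
T_{\phi,k}g:=\frac{\widehat\phi(\cdot+2\pi k)}{\delta_\phi}\,g.
\]
Given CISs $\X$ and $\Y$ and a generator $\psi$, the family $(\phi_\alpha)$ is required to satisfy:
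\begin{enumerate}
\item[(B1)] each $\phi_\alpha$ satisfies (A1) and (A2);
\item[(B2)] $C_\Phi:=\sup_\alpha C_{\phi_\alpha}<\infty$;
\item[(B3)] $\sum_{k\neq0}\|T_{\psi,k}A_\X^k(M_\psi-M_{\phi_\alpha})g\|_0\to0$ for each $g\in L_2(\T)$;
\item[(B4)] $\sum_{k\neq0}\|(T_{\phi_\alpha,k}A_\Y^k-T_{\psi,k}A_\X^k)M_{\phi_\alpha}g\|_0\to0$ for each $g\in L_2(\T)$.
\end{enumerate}
All limits are taken as $\alpha\to\infty$. The three operators enter our argument only through the identity
\begin{equation}\label{eq:blocks}
\widehat{S_\phi^\Y f}(\cdot+2\pi k)=T_{\phi,k}A_\Y^kM_\phi g\quad\text{on }\T,\qquad g:=\widehat f|_\T,
\end{equation}
which restates the definition of $S_\phi^\Y f$, since the factors $\delta_\phi$ cancel.

\subsection{The Recovery Theorem}

\begin{theorem}[Hamm and Ledford]\label{thm:main}
Let $\X$ and $\Y$ be CISs for $PW_\pi$, let $\psi$ satisfy \emph{(A1)} and \emph{(A2)}, and let $(\phi_\alpha)$ satisfy \emph{(B1)--(B4)}. Then each $f\in V(\psi,\X)$ has a unique interpolant $I_{\phi_\alpha}^\Y f\in V(\phi_\alpha,\Y)$ at $\Y$, and $I_{\phi_\alpha}^\Y f\to f$ in $\W$, hence in $L_2(\R)$ and uniformly on $\R$.
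\end{theorem}

\begin{proof}
By Lemma \ref{lem:J} applied to $(\psi,\X)$, we have $f\in\W$ and $f=S_\psi^\X f$. Let $g:=\widehat f|_\T$ and $s_\alpha:=S_{\phi_\alpha}^\Y f$. The Fourier transforms of $f$ and $s_\alpha$ agree on $\T$, so \eqref{eq:blocks} gives
\begin{equation}\label{eq:dist}
\|f-s_\alpha\|_\W=\sum_{k\neq0}\big\|T_{\psi,k}A_\X^kM_\psi g-T_{\phi_\alpha,k}A_\Y^kM_{\phi_\alpha}g\big\|_0.
\end{equation}
Adding and subtracting $T_{\psi,k}A_\X^kM_{\phi_\alpha}g$ bounds this by the sum in (B3) plus the sum in (B4), so it tends to zero. By Proposition \ref{prop:best}, the interpolant exists, is unique, and satisfies
\begin{equation}\label{eq:upper}
\|f-I_{\phi_\alpha}^\Y f\|_\W\leq(1+K)(1+K^2C_\Phi)\|f-s_\alpha\|_\W.
\end{equation}
The conclusion now follows from \eqref{eq:embed}.
\end{proof}

\section{Examples}

\begin{example}[Bandlimited Functions]
If $f\in PW_\pi$, then $\widehat f=0$ off $\T$, and \eqref{eq:tail} gives
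\[
\|f-S_\phi^\Y f\|_\W=|S_\phi^\Y f|_\W\leq KC_\phi\|M_\phi\widehat f\|_0.
\]
Suppose that (B1) and (B2) hold and that $\delta_{\phi_\alpha}/\widehat{\phi_\alpha}\to0$ almost everywhere on $\T$. By Proposition \ref{prop:best} and dominated convergence, $I_{\phi_\alpha}^\Y f\to f$ in $\W$. This yields \cite[Theorems 1 and 2]{L}.
\end{example}

\begin{example}[Recovery without (B3)]\label{ex:B3}
Let $\X=\Y=\Z$ and $\widehat\psi(\xi)=e^{-\xi^2}$, and for every $\alpha$ let $\widehat{\phi_\alpha}(\xi)=(2+\cos\xi)\widehat\psi(\xi)$. Here $E_\Z$ is periodic extension, so $V(\phi_\alpha,\Z)=V(\psi,\Z)$ by Lemma \ref{lem:J}. Thus $I_{\phi_\alpha}^\Z f=f$ on this space, and \eqref{eq:dist} vanishes. On the other hand, $\delta_{\phi_\alpha}=\delta_\psi$, so $M_\psi-M_{\phi_\alpha}$ is multiplication by a fixed function which is nonzero almost everywhere. Hence (B3) fails for every $g\neq0$.
\end{example}

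\section{An Inverse Theorem}

Example \ref{ex:B3} shows that the criteria of Theorem \ref{thm:main} are not necessary for recovery. The one consequence of (B3) and (B4) that we used is necessary, however.

\begin{theorem}\label{thm:inverse}
Let $\Y$ be a CIS, let $(\phi_\alpha)$ satisfy \emph{(B1)} and \emph{(B2)}, and let $f\in\W$. The following are equivalent:
\begin{enumerate}
\item[(i)] $I_{\phi_\alpha}^\Y f\to f$ in $L_2(\R)$;
\item[(ii)] $I_{\phi_\alpha}^\Y f\to f$ in $\W$;
\item[(iii)] $S_{\phi_\alpha}^\Y f\to f$ in $\W$.
\end{enumerate}
In particular, every $f\in V(\psi,\X)$ is recovered in $L_2$ if and only if the right side of \eqref{eq:dist} tends to zero for every $g\in L_2(\T)$.
\end{theorem}

\begin{proof}
Write $\phi=\phi_\alpha$, $h=I_\phi^\Y f=Ju$, and $e=f-h$. Proposition \ref{prop:best} shows that (iii) implies (ii), and \eqref{eq:embed} shows that (ii) implies (i). Since $S_\phi^\Y h=h$, the bound \eqref{eq:tail} gives
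\begin{equation}\label{eq:lower}
\|f-S_\phi^\Y f\|_\W=|e-S_\phi^\Y e|_\W\leq|e|_\W+KC_\Phi\|\widehat e\|_0,
\end{equation}
so (ii) implies (iii).

Now assume (i). Fix $N\geq0$, and set
\[
\Omega:=\bigcup_{|k|>N}\T_k,\qquad t_N:=\sum_{|k|>N}\|\widehat f\|_k,\qquad \varepsilon_\alpha:=\sum_{|k|\leq N}\|\widehat e\|_k.
\]
Then $\varepsilon_\alpha\to0$. From $[e,u]=0$ and \eqref{eq:ext} we obtain
\[
\int_\Omega\widehat\phi\,|E_\Y u|^2=\int_\Omega\widehat f\;\overline{E_\Y u}+\int_{\R\setminus\Omega}\widehat e\;\overline{E_\Y u}\leq K\|u\|_0(t_N+\varepsilon_\alpha).
\]
Since $\|\widehat h\|_k^2\leq\|\widehat\phi\|_{L_\infty(\T_k)}\int_{\T_k}\widehat\phi\,|E_\Y u|^2$, the Cauchy--Schwarz inequality and \eqref{eq:coef} yield
\[
\Big(\sum_{|k|>N}\|\widehat h\|_k\Big)^2\leq C_\Phi\delta_\phi\int_\Omega\widehat\phi\,|E_\Y u|^2\leq K^2C_\Phi\|f\|_\W(t_N+\varepsilon_\alpha).
\]
Consequently $\limsup_\alpha\|e\|_\W\leq t_N+K(C_\Phi\|f\|_\W\,t_N)^{1/2}$, and letting $N\to\infty$ proves (ii).

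The last assertion follows because $\widehat f|_\T$ runs through $L_2(\T)$ as $f$ runs through $V(\psi,\X)$.
\end{proof}

\section{Remarks}

Together, \eqref{eq:upper} and \eqref{eq:lower} determine the rate of recovery. In the norm of $\W$, the interpolation error is comparable to the explicit sum \eqref{eq:dist}, with constants depending only on $C_\Y$ and $C_\Phi$.

The ratio $\|\widehat\phi\|_{L_\infty(\T)}/\delta_\phi$ is not controlled by (B2), and it is unbounded for the dilated Gaussians $e^{-(x/\alpha)^2}$. This is the reason for the second test function in Proposition \ref{prop:best}: it bounds the error on $\T$ by the error off $\T$, so the size of $\widehat\phi$ on $\T$ never enters the estimate.

\end{document}
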